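\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand\des{\operatorname{des}}
\newcommand\asc{\operatorname{asc}}
\newcommand\wt{\operatorname{wt}}
\newcommand\Red{\operatorname{Red}}
\newcommand\Dem{\operatorname{Dem}}
\newcommand\EH{\operatorname{EH}}
\newcommand\IN{\mathsf{IN}}
\newcommand\PP{\mathfrak P}
\newcommand\FF{\mathfrak F}
\newcommand\Grove{\widetilde{\mathfrak P}^{(\beta)}}
\newcommand\ZZ{\mathbb Z}

\title[Short proofs of two expansion rules]{Short proofs of the double fundamental and grove expansion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 05E14}

\begin{document}

\begin{abstract}
In this paper, we give short proofs of two rules of Lee: (i) the weighted
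deletion rule expanding double Schur polynomials into double fundamental
quasisymmetric polynomials and (ii) the Hecke word rule expanding
Grothendieck polynomials into grove polynomials. For (i), we view the vine
word as a walk going back and forth along a line, and we telescope a
noncommutative product along this walk. The deletion sets and their weights
appear as the terms of the resulting sum. For (ii), we use a direct induction
on labeled forests. Neither proof needs the lattice path model.
\end{abstract}

\maketitle

\section{Introduction}

Schubert calculus represents classes on flag varieties and Grassmannians by
polynomials, and several of these polynomials now have quasisymmetric
counterparts. The oldest example is the Schur polynomial, which Gessel
expanded into fundamental quasisymmetric polynomials \cite{Gessel}. Nadeau and
Tewari introduced forest polynomials and expanded Schubert polynomials into
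them by a parking procedure \cite{NT}. The equivariant and \(K\)-theoretic
families are due to Bergeron, Gagnon, Nadeau, Spink, and Tewari \cite{BGNST}
and to Nadeau, Spink, and Tewari \cite{NST}. This paper concerns two of the
resulting pairs:
\[
\begin{array}{c|cc}
 &\text{classical}&\text{quasisymmetric}\\ \hline
\text{equivariant cohomology}&\text{double Schur}&\text{double fundamental}\\
K\text{-theory}&\text{Grothendieck}&\text{grove}
\end{array}
\]

In both rows the classical polynomial expands positively in the
quasisymmetric basis \cite[Theorem~11.7]{BGNST}, \cite[Corollary~4.8]{NST}.
In the first row, this means that the coefficients lie in
\(\ZZ_{\ge0}[t_2-t_1,t_3-t_2,\ldots]\). They are equivariant degrees on the
quasisymmetric Grassmannian \cite{BGST}, and Spink and Tewari give related
positive recursions in \cite{ST}. An explicit interpretation was requested in
\cite[Question~1.2(2)]{BGNST}.

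Lee \cite{Lee} found explicit rules for both rows. The proofs there first
translate subword formulas into cell selections on labeled lattice paths,
using the \(\Omega\)-correspondence of \cite{NT} and a sorting operation on
words. The first rule then follows by relabeling a path one row at a time,
cancelling selections in pairs, and matching the survivors with selections on
a shorter path. The second follows from a bijection between two kinds of cell
selections.

\subsection{Main results}

We prove both rules, \cite[Theorems~1.1 and~1.2]{Lee}, in full, along with
the refinement of the first to a single reduced word
\cite[Theorem~6.1]{Lee}. Our inputs are the subword formulas and basis
properties from which \cite{Lee} also starts. We use no result proved in
\cite{Lee}, and we do not reprove its lattice path formulas, which the two
rules turn out not to need.

The argument for the first rule is different from Lee's. We encode subwords by
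a product of noncommuting factors, as Fomin and Stanley \cite{FS} and Fomin and
Kirillov \cite{FK96} do for Schubert polynomials. The factors follow a walk
along a line. If their parameters are frozen at a constant, each step cancels
its reverse and only a monotone walk is left. We compare the true product with
the frozen one by the standard telescoping identity, and we repeat this with a
new constant each time, as in Newton interpolation. The monotone walks produce
exactly the letters that Lee deletes.

For the second rule, we shorten Lee's argument. Our bijection is Lee's
\(\Omega\)-multiparking, and our forests carry a version of the local binary
search labelings of \cite{NT}. Working directly on these forests lets one
induction prove bijectivity and preservation of the Demazure product together.

\subsection{Description of the main results}\label{subsec:results}

Fix \(n\ge1\), and write \([B]f\) for the coefficient of a basis element \(B\)
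in \(f\). The polynomials are recalled in Section~\ref{sec:prelim}.

\medskip\noindent\textbf{Double Schur to double fundamental.}
Let \(b\) be a nonempty word with distinct adjacent letters. If it has
\(\des(b)\) descents and \(\asc(b)\) ascents, put
\[
 L(b)=n-\des(b),\qquad R(b)=n+\asc(b).
\]
Thus \(L(b)\ge1\) exactly when \(b\) has at most \(n\) maximal increasing runs.
In that case, if the runs have lengths \(\gamma_1,\ldots,\gamma_s\) from left
to right, put \(c^{\mathrm{run}}(b)=(0^{n-s},\gamma_s,\ldots,\gamma_1)\).

Let \(\lambda\) be a partition with at most \(n\) parts and \(w_\lambda\) its
Grassmannian permutation. Take a reduced word
\(a=(a_1,\ldots,a_m)\in\Red(w_\lambda^{-1})\) and set \(a_{m+1}=+\infty\).
Keep \(a_1\), and decide for \(k=2,\ldots,m\) in turn whether to keep or delete
\(a_k\). If \(b\) is the word kept so far and \(i\) is its last letter, then
deletion is allowed in two cases:
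\begin{equation}\label{eq:rule}
\begin{array}{l|l|l}
 \text{pattern}&\text{bound}&\text{weight}\\ \hline
 i<a_k<a_{k+1}&a_k<R(b)+1&t_{R(b)+1}-t_{a_k}\\
 i>a_k>a_{k+1}&a_k>L(b)-1\ge1&t_{a_k}-t_{L(b)-1}.
\end{array}
\end{equation}
The set \(D\) of deleted positions is \emph{admissible} if the final kept word
\(b\) has \(L(b)\ge1\). We then put \(c_D=c^{\mathrm{run}}(b)\) and let
\(\wt_a(D)\) be the product of the weights of the deletions. Write
\(\mathcal A_n(a)\) for the collection of admissible sets. For the empty word
it consists of \(D=\varnothing\), with weight \(1\) and \(c_D=(0^n)\).

\begin{thm}[{\cite[Theorem~1.1]{Lee}}]\label{thm:A}
For every partition \(\lambda\) with at most \(n\) parts and every padded
composition \(c\) of length \(n\),
\[
 [\FF_c]s_\lambda
 =\sum_{a\in\Red(w_\lambda^{-1})}\
  \sum_{\substack{D\in\mathcal A_n(a)\\c_D=c}}\wt_a(D).
\]
Each summand is a product of positive roots \(t_j-t_i\), \(i<j\).
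\end{thm}

\noindent\textbf{Grothendieck to grove.}
In the \emph{\(\Omega\)-parking} \cite{NT} of a word \(b=(b_1,\ldots,b_m)\),
cars \(1,\ldots,m\) arrive in turn at spots indexed by \(\ZZ\). Car \(r\) takes
spot \(b_r\) if it is free. Otherwise \(b_r\) lies in a maximal occupied
interval \([L,R]\). If \(s\) is the latest car parked in that interval, then
car \(r\) takes \(L-1\) when \(b_r<b_s\) and \(R+1\) when \(b_r\ge b_s\). The
\emph{endpoint} \(e_r(b)\) is the least spot in the maximal occupied interval
containing car \(r\) just after it parks.

Let \(\EH_n^+(w)\) be the set of words \(b\) in \([n]\) that have Demazure
product \(w\), length \(m\le\binom{n+1}2\), distinct adjacent letters, and
\(e_1(b)\ge\cdots\ge e_m(b)\ge1\). The \(i\)-th entry of the code
\(c^{\mathrm{end}}(b)\) is the number of \(r\) with \(e_r(b)=i\).

\begin{thm}[{\cite[Theorem~1.2]{Lee}}]\label{thm:B}
For every \(w\in S_{n+1}\) and every code \(c\) supported on \([n]\) with
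\(|c|\ge\ell(w)\),
\[
 [\Grove_c]G_w^{(\beta)}
 =\beta^{|c|-\ell(w)}
  \bigl|\{b\in\EH_n^+(w^{-1}):c^{\mathrm{end}}(b)=c\}\bigr|.
\]
If \(|c|<\ell(w)\), then the coefficient vanishes.
\end{thm}

\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions and states the facts that we cite.
Sections~\ref{sec:double} and~\ref{sec:grove} prove Theorems~\ref{thm:A}
and~\ref{thm:B}, respectively, and can be read independently.

\section{Preliminaries}\label{sec:prelim}

We read all subwords in the order opposite to that of \cite[Section~2]{Lee}.
This is why inverse permutations occur below.

\subsection{Indexed forests and grove polynomials}

An \emph{indexed forest} \(F\) is an infinite sequence of plane binary trees,
all but finitely many of which are single leaves. Its leaves are numbered
\(1,2,\ldots\) from left to right. Let \(\IN(F)\) be its set of internal nodes
and \(|F|=|\IN(F)|\). The children of \(v\in\IN(F)\) are \(v_L\) and \(v_R\).
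The \emph{flag} \(\rho(v)\) is the leftmost leaf below \(v\), and the
\emph{canonical label} of \(v\) is the rightmost leaf of the subtree at \(v_L\).
The \emph{code} \(c(F)\) has as its \(i\)-th entry the number of internal nodes
with flag \(i\). It determines \(F\), and every finitely supported sequence
\(c\) of nonnegative integers is the code of a forest \(F(c)\) \cite{NT}.
We put \(|c|=\sum_ic_i\). A \emph{reading order} of \(F\) is a total order on
\(\IN(F)\) in which children precede their parents.

A \emph{grove labeling} \(\kappa\) assigns a nonempty set
\(\kappa(v)\subseteq[\rho(v)]\) to each \(v\in\IN(F)\), subject to
\begin{equation}\label{eq:compat}
 \max\kappa(v)\le\min\kappa(v_L),\qquad \max\kappa(v)<\min\kappa(v_R)
\end{equation}
whenever the child in question is internal. With
\(|\kappa|=\sum_v|\kappa(v)|\), the \emph{grove polynomial} is
\begin{equation}\label{eq:grove}
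 \Grove_F=\Grove_{c(F)}
 =\sum_\kappa\beta^{|\kappa|-|F|}\prod_{v\in\IN(F)}\prod_{q\in\kappa(v)}x_q .
\end{equation}
Grove polynomials are linearly independent over \(\ZZ[\beta]\) \cite{NST}.

\subsection{Subword formulas for double polynomials}

Fix \(N\ge1\). The \emph{vine word} has the letters \((d,j)\) with \(j\in[N]\)
and \(1\le d\le2j\). We call \(d\) the \emph{row} and \(j\) the \emph{value}.
The letters are ordered by decreasing row. Values increase within an odd row
and decrease within an even row. We denote this order by \(\prec\), and put
\[
 (z_1,z_2,z_3,z_4,\ldots)=(x_1,t_1,x_2,t_2,\ldots),\qquad
 \wt(d,j)=(-1)^{d-1}(z_d-t_j).
\]
This is the long word of \cite{BGNST} read backward, except that we have added
the letters \((2j,j)\), which have weight zero. For a word
\(a=(a_1,\ldots,a_m)\) in \([N]\), set
\[
 V_a=\sum_{(d_1,a_1)\prec\cdots\prec(d_m,a_m)}\ \prod_{k=1}^m\wt(d_k,a_k),
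\]
where the sum is over subwords of the vine word.

Let \(w\in S_{N+1}\), and let \(F\) be a forest with canonical labels in
\([N]\). The \emph{double Schubert} and \emph{double forest polynomials} are
given by \cite[Sections~5 and~6]{BGNST}
\begin{equation}\label{eq:vine}
 \mathfrak S_w=\sum_{a\in\Red(w^{-1})}V_a,\qquad \PP_F=\sum_pV_p,
\end{equation}
where \(p\) runs over the words obtained by listing the canonical labels of
\(F\) in a reading order.

The permutation \(w_\lambda\) satisfies \(w_\lambda(i)=i+\lambda_{n+1-i}\) for
\(i\in[n]\) and has no descent other than \(n\). The \emph{double Schur
polynomial} is \(s_\lambda=\mathfrak S_{w_\lambda}\). A \emph{padded
composition} \(c\) of length \(n\) consists of zeros followed by positive
integers, and its \emph{double fundamental polynomial} is \(\FF_c=\PP_{F(c)}\).
The \(\FF_c\) are linearly independent over \(\ZZ[t_1,t_2,\ldots]\)
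\cite[Theorem~4.12]{BGNST}.

\subsection{The Grothendieck subword formula}

The \emph{Demazure product} \(\Dem(b)\) is obtained from the identity by
multiplying on the right by \(s_{b_1},s_{b_2},\ldots\) in turn, skipping each
factor that would decrease the length. It is unchanged by swapping adjacent
letters that differ by at least \(2\), or by replacing \(jj\) with \(j\).

The \emph{staircase} consists of the \emph{cells} \((q,j)\) with
\(1\le q\le j\le n\), ordered by decreasing \(q\) and then by increasing \(j\).
For a set \(X\) of cells, let \(\Dem(X)\) be the Demazure product of their
second coordinates, read in this order. For \(w\in S_{n+1}\), the
\emph{Grothendieck polynomial} is \cite{FK93,KM}
\begin{equation}\label{eq:groth}
 G_w^{(\beta)}=\sum_{X:\ \Dem(X)=w^{-1}}\beta^{|X|-\ell(w)}\prod_{(q,j)\in X}x_q .
\end{equation}

\section{From double Schur to double fundamental polynomials}\label{sec:double}

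In this section, we expand each \(V_a\) separately. Call a word
\emph{connected} if it starts with \(n\), its adjacent letters are distinct,
and each letter after the first differs by at most \(1\) from some earlier
letter. The definitions of \(\mathcal A_n(a)\), \(c_D\) and \(\wt_a(D)\) apply
unchanged to such words.

\begin{thm}\label{thm:word}
For every connected word \(a=(a_1,\ldots,a_m)\),
\[
 V_a=\sum_{D\in\mathcal A_n(a)}\wt_a(D)\,\FF_{c_D}.
\]
\end{thm}

For \(a\in\Red(w_\lambda^{-1})\), the polynomial \(V_a\) is the one denoted by
\(\mathfrak L_a\) in \cite{Lee}, and this is \cite[Theorem~6.1]{Lee}.

\begin{exam}
Let \(n=2\) and \(\lambda=(2,2)\). The reduced word \((2,1,3,2)\) has three
runs and allows no deletion. In the other reduced word, \((2,3,1,2)\), only the
last letter may be deleted. Hence
\(s_{(2,2)}=\FF_{(2,2)}+(t_4-t_2)\FF_{(1,2)}\). Indeed,
\(\FF_{(1,2)}=(x_1-t_1)(x_2-t_1)(x_2-t_2)\) and
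\(\FF_{(2,2)}=(x_1-t_4)\FF_{(1,2)}\), so the sum is
\(\prod_{i,j\le2}(x_i-t_j)\).
\end{exam}

Fix \(N\ge n+m\), and put \(t_k=0\) for \(k\le0\). We work in the algebra over
\(\ZZ[x_1,x_2,\ldots,t_1,t_2,\ldots]\) generated by \(u_1,\ldots,u_N\) with the
sole relations \(u_j^2=0\). The monomials \(u_a=u_{a_1}\cdots u_{a_m}\) with
distinct adjacent letters form a basis. For a letter \(B\) of the vine word,
define its \emph{tail} to be the ordered product
\[
 T_B=\prod_{(d,j)\succ B}\bigl(1+(-1)^{d-1}(z_d-t_j)u_j\bigr).
\]
For distinct \(i,j\in[N+1]\) and a scalar \(y\), put
\[
 M_{i,j}(y)=
 \begin{cases}
 \prod_{k=i+1,i+2,\ldots,j-1}\bigl(1+(y-t_k)u_k\bigr),&i<j,\\[1mm]
 \prod_{k=i-1,i-2,\ldots,j+1}\bigl(1+(t_k-y)u_k\bigr),&i>j,
 \end{cases}
\]
with the factors in the indicated order. The next lemma is the key step.

\begin{lem}\label{lem:telescope}
Let \(B\) be a letter of value \(i\), and let \(y_+,y_-\) be scalars. Put
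\(y_j=y_+\) for \(j\ge i\) and \(y_j=y_-\) for \(j<i\). Then
\[
 u_iT_B=u_iM_{i,N+1}(y_+)
 +\sum_{\substack{(d,j)\succ B\\ j\ne i}}
   (-1)^{d-1}(z_d-y_j)\,u_iM_{i,j}(y_j)\,u_jT_{(d,j)}.
\]
\end{lem}

\begin{proof}
Let \(f_1,\ldots,f_s\) be the factors of \(T_B\). If \(f_k\) belongs to
\((d,j)\), let \(g_k\) be obtained from it by replacing \(z_d\) with \(y_j\).
Then \(f_k-g_k=(-1)^{d-1}(z_d-y_j)u_j\), and
\begin{equation}\label{eq:telescope}
 T_B=g_1\cdots g_s+\sum_{k=1}^sg_1\cdots g_{k-1}\,(f_k-g_k)\,f_{k+1}\cdots f_s .
\end{equation}

Consider the path with vertices \(1,\ldots,N+1\), in which edge \(j\) joins
\(j\) to \(j+1\). Regard \((d,j)\) as a step across edge \(j\), upward if \(d\)
is odd and downward if \(d\) is even. Row \(2q\) goes from \(N+1\) down to
\(q\), and row \(2q-1\) goes back up. So the vine word is a walk ending at
\(N+1\). The factors \(g_k\) for the two directions across edge \(j\) are
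\(1\pm(y_j-t_j)u_j\), which are mutually inverse. Hence the product of the
\(g_k\) along any part of the walk equals the product along the monotone walk
with the same ends.

The steps strictly between \(B\) and \((d,j)\) lead from an end of edge \(i\)
to an end of edge \(j\). The monotone walk crosses the edges strictly between
\(i\) and \(j\), and possibly edge \(i\) first and edge \(j\) last. These two
extra factors are absorbed by \(u_i\) and \(u_j\), since \(u_i^2=u_j^2=0\).
Therefore \(u_ig_1\cdots g_{k-1}u_j\) equals \(u_iM_{i,j}(y_j)u_j\) if
\(j\ne i\), and \(0\) if \(j=i\). In the same way,
\(u_ig_1\cdots g_s=u_iM_{i,N+1}(y_+)\). Now multiply \eqref{eq:telescope} on
the left by \(u_i\).
\end{proof}

We next identify the scalars that accumulate when the lemma is iterated. Let
\(b=(b_1,\ldots,b_h)\) be a word in \([N]\) with \(b_1=n\) and distinct adjacent
letters. Write \(L_r=L(b_1\cdots b_r)\) and \(R_r=R(b_1\cdots b_r)\). Set
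\(p_1=n\), and for \(r>1\) set \(p_r=R_r\) if \(b_{r-1}<b_r\) and \(p_r=L_r\)
if \(b_{r-1}>b_r\). Define
\[
 W_b=\sum_{(d_1,b_1)\prec\cdots\prec(d_h,b_h)}\
      \prod_{r=1}^h(-1)^{d_r-1}(z_{d_r}-t_{p_r}).
\]

\begin{lem}\label{lem:fundamental}
Suppose that \(h\le m\) and \(b_r\ge L_r\) for all \(r\). Then
\(W_b=\FF_{c^{\mathrm{run}}(b)}\) if \(L_h\ge1\), and \(W_b=0\) otherwise.
\end{lem}

\begin{proof}
The sum runs over \(d_1\ge\cdots\ge d_h\ge1\) with \(d_r\le2b_r\), where
\(d_{r-1}=d_r\) is allowed only for an odd row at an ascent of \(b\) or an even
row at a descent. We claim that a nonzero term has \(d_r<2L_r\) for all \(r\).
At an ascent this is inherited from \(d_{r-1}\). At a descent, induction gives
\(d_{r-1}\le2L_r+1\), so \(d_r\le2L_r\) because an odd row cannot repeat. Also
\(d_1\le2L_1\). In the last two cases \(p_r=L_r\), so \(d_r=2L_r\) would give
the factor \(z_{2L_r}-t_{L_r}=0\). This proves the claim. In particular,
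\(W_b=0\) if \(L_h\le0\).

Let \(L_h\ge1\). Since \(b_r\ge L_r\), we may replace the conditions
\(d_r\le2b_r\) by \(d_r<2L_r\). The sum then depends only on the positions of
the ascents and descents of \(b\). The word \(p=(p_1,\ldots,p_h)\) has the same
ascents and descents and also satisfies the hypotheses. Thus \(W_b=W_p=V_p\).

Finally, let \(v_1\) be a node whose children are the leaves \(n\) and \(n+1\).
For \(r>1\), give \(v_r\) the children \(v_{r-1}\) and leaf \(R_r+1\) at an
ascent, and leaf \(L_r\) and \(v_{r-1}\) at a descent. Then \(v_r\) has flag
\(L_r\) and canonical label \(p_r\). The resulting forest has code
\(c^{\mathrm{run}}(b)\) and only one reading order, so
\(V_p=\FF_{c^{\mathrm{run}}(b)}\) by \eqref{eq:vine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Grouping subwords by their first letter shows that \(V_a\) is the coefficient
of \(u_a\) in \(\sum_B\wt(B)u_nT_B\), summed over the letters \(B\) of value
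\(n\). Apply Lemma~\ref{lem:telescope} to these tails, then to the new tails,
and so on until none is left. When the letters singled out so far have values
\(b_1,\ldots,b_r\), use \(y_+=t_{R_r+1}\) and \(y_-=t_{L_r-1}\). The parameter
attached to the next letter is then \(t_{p_{r+1}}\), and we obtain
\begin{equation}\label{eq:expansion}
 V_a=[u_a]\sum_bW_b\;u_{b_1}M_{b_1,b_2}(t_{p_2})\,u_{b_2}M_{b_2,b_3}(t_{p_3})
      \cdots u_{b_h}M_{b_h,N+1}(t_{R_h+1}),
\end{equation}
where \(b\) runs over the words starting with \(n\) and having distinct
adjacent letters.

Expanding the products \(M\) inserts letters so as to form a strictly monotone
string from each \(b_r\) to \(b_{r+1}\), and an increasing string from \(b_h\)
on. Record an occurrence of \(u_a\) by the set \(D\) of inserted positions. The
sets that arise are exactly those \(D\subseteq\{2,\ldots,m\}\) in which every
deletion follows a pattern in \eqref{eq:rule}. Indeed, if \(i<a_k<a_{k+1}\) and
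\(a_{k+1}\) is deleted too, then its pattern must be \(i<a_{k+1}<a_{k+2}\), and
so on up to the next kept letter. The decreasing case is the same. Each deleted
letter contributes the weight shown in \eqref{eq:rule}. Hence
\(V_a=\sum_D\wt_a(D)W_b\), where \(b\) is the kept word and the bounds in
\eqref{eq:rule} are not yet imposed.

Fix such a \(D\) with \(\wt_a(D)\ne0\). We claim that at every stage all the
letters read so far lie in the interval \([L,R]\) of the word kept so far. This
holds for \(a_1=n\). Suppose it holds before \(a_k\) is read, and let \(i\) be
the last kept letter. Connectedness gives \(L-1\le a_k\le R+1\). If \(a_k>i\),
then either \(a_k\) is kept and the interval grows to \([L,R+1]\), or it is
deleted with nonzero weight and so \(a_k<R+1\). Symmetrically, if \(a_k<i\),
then either the interval grows to \([L-1,R]\), or \(a_k>L-1\). This proves the
claim, and with it the strict inequalities among the bounds in \eqref{eq:rule}.

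In particular \(b_r\ge L_r\), so Lemma~\ref{lem:fundamental} applies. The term
vanishes unless \(L_h\ge1\). If \(L_h\ge1\), then the remaining bound
\(L-1\ge1\) holds too, because after a deletion of the decreasing type the next
kept letter creates a descent. Then \(D\) is admissible and \(W_b=\FF_{c_D}\).
Conversely, every admissible set occurs in the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The case \(\lambda=\varnothing\) is trivial. Otherwise \(n\) is the only
descent of \(w_\lambda\), so every reduced word of \(w_\lambda^{-1}\) starts
with \(n\). A later letter differing by at least \(2\) from all earlier ones
could be commuted to the front, which is impossible. So these words are
connected. Sum Theorem~\ref{thm:word} over them and use \eqref{eq:vine}. The
bounds in \eqref{eq:rule} make every deletion weight a positive root.
\end{proof}

\section{From Grothendieck to grove polynomials}\label{sec:grove}

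In this section, we index the grove expansion by labeled forests and then
translate these forests into parking words. Give leaf \(i\) the label
\(\varphi(i)=i-\frac12\). A \emph{search labeling} of \(F\) extends this by a
map \(\varphi:\IN(F)\to[n]\) with
\[
 \varphi(v_L)\le\varphi(v)<\varphi(v_R)\qquad(v\in\IN(F)).
\]
It is \emph{strict} if \(\varphi(v_L)<\varphi(v)\) for all \(v\in\IN(F)\). If
the subtree at a node \(v\) has leaves \(i,\ldots,k\), then following left
edges and right edges down from \(v\) gives
\begin{equation}\label{eq:range}
 i-\tfrac12\le\varphi(v)\le k-\tfrac12 .
\end{equation}

This has two consequences. First, internal nodes in disjoint subtrees have
labels differing by at least \(2\). Any two reading orders are related by swaps
of adjacent incomparable nodes, so they give words with the same Demazure
product, which we call \(\Dem(F,\varphi)\). Second, the labels of the roots,
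including the isolated leaves, increase strictly from left to right. So if
\(j\in[n]\) is at least the label of the first root, there is exactly one way
to add a new root labeled \(j\): its children must be the consecutive roots
\(v',v''\) with \(\varphi(v')\le j<\varphi(v'')\). We call this
\emph{inserting} \(j\). It is the insertion of \cite{NT} in our notation.

\begin{thm}\label{thm:forest}
For every \(w\in S_{n+1}\),
\[
 G_w^{(\beta)}=\sum_{(F,\varphi)}\beta^{|F|-\ell(w)}\,\Grove_F,
\]
where \(F\) runs over indexed forests and \(\varphi\) over the strict search
labelings of \(F\) with \(\Dem(F,\varphi)=w^{-1}\).
\end{thm}

A \emph{filled forest} \((F,\varphi,\kappa)\) is a forest with a strict search
labeling \(\varphi\) and a grove labeling \(\kappa\). The \emph{cells} of
\(v\in\IN(F)\) are the pairs \((q,\varphi(v))\) with \(q\in\kappa(v)\). They
lie in the staircase, since \(q\le\rho(v)\le\varphi(v)\) by \eqref{eq:range}.
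Because \(\varphi(v_L)<\varphi(v)<\varphi(v_R)\), condition \eqref{eq:compat}
says exactly that
\begin{equation}\label{eq:later}
 \text{the cells of a node come strictly after those of its internal children.}
\end{equation}
Incomparable nodes have different labels, so all \(|\kappa|\) cells are
distinct.

\begin{exam}
We use an example from \cite[Section~6.2]{Lee}, with \(n=5\) and cells
\[
 (3,3),\ (3,5),\ (2,3),\ (2,5),\ (1,3),\ (1,4),\ (1,5).
\]
The first two cells give a root labeled \(3\) over leaves \(3,4\) and a root
labeled \(5\) over leaves \(5,6\). The next three enlarge their sets to
\(\{1,2,3\}\) and \(\{2,3\}\). The cell \((1,4)\) joins these roots, since
\(3<4<5\). The last cell joins the result to leaf \(7\), since
\(4<5<\frac{13}2\). The forest has code \((0,0,3,0,1)\).
\end{exam}

\begin{lem}\label{lem:cells}
Every subset \(X\) of the staircase is the set of cells of exactly one filled
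forest \((F,\varphi,\kappa)\), and \(\Dem(F,\varphi)=\Dem(X)\).
\end{lem}

\begin{proof}
We use induction on \(|X|\), the empty set being clear. Let \((q,j)\) be the
last cell of \(X\), and let \((F',\varphi',\kappa')\) be the filled forest of
\(X'=X\setminus\{(q,j)\}\). In any filled forest for \(X\), the cell \((q,j)\)
belongs to a root, by \eqref{eq:later}. Removing this cell, and also the root
if it has no other cell, must leave \((F',\varphi',\kappa')\). So we need to
show that there is exactly one way to put \((q,j)\) on an old or new root.
Condition \eqref{eq:later} will hold automatically, as \((q,j)\) is last.

Suppose that a root \(v\) of \(F'\) has label \(j\). Inserting \(j\) would
violate strictness, so we must add \(q\) to \(\kappa'(v)\). This is allowed
because \(q<\min\kappa'(v)\le\rho(v)\). Some reading order ends at \(v\), so
appending \(j\) leaves the Demazure product unchanged. Hence
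\(\Dem(X)=\Dem(X')=\Dem(F,\varphi)\).

Suppose that no root has label \(j\). Then we must insert \(j\) and give the
new root the set \(\{q\}\). All cells of \(X'\) have first coordinate at least
\(q\), so all flags in \(F'\) are at least \(q\). Thus leaf \(q\) is the
leftmost leaf of its tree. The root \(v\) of that tree has label less than
\(j\): either \(v\) is a leaf, with label \(q-\frac12\), or
\(\kappa'(v)=\{q\}\) and the cell \((q,\varphi'(v))\) precedes \((q,j)\). So
the insertion is defined and strict, and the new root has flag at least \(q\),
as required. Reading the new root last gives \(\Dem(F,\varphi)=\Dem(X)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
By Lemma~\ref{lem:cells}, the sum \eqref{eq:groth} runs over the filled forests
with \(\Dem(F,\varphi)=w^{-1}\), and \(|X|=|\kappa|\). Sum over \(\kappa\)
first and use \eqref{eq:grove}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
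It suffices to match the pairs \((F,\varphi)\) of Theorem~\ref{thm:forest} with
the words \(b\in\EH_n^+(w^{-1})\) so that \(c(F)=c^{\mathrm{end}}(b)\). The
vanishing statement then holds because such words have length at least
\(\ell(w)\).

Insert the letters of a word \(b\) in \([n]\) one at a time, starting from the
forest of isolated leaves. Call spot \(k\) occupied when leaves \(k\) and
\(k+1\) lie in the same tree. A maximal occupied interval \([L,R]\) is then a
tree with leaves \(L,\ldots,R+1\), and its root carries the latest letter
inserted there. By \eqref{eq:range}, inserting \(j\) fills spot \(j\) if that
spot is free. If instead \(j\in[L,R]\), then \(j\) lies strictly between the
root labels of the neighboring trees. So insertion fills \(L-1\) if \(j\) is
less than the root label of this tree, and \(R+1\) otherwise. This is
\(\Omega\)-parking, except that insertion is undefined when a car would take
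spot \(0\). The endpoint \(e_r(b)\) is the flag of the \(r\)-th node.

Since insertion is the only way to add a root, words with positive endpoints
correspond bijectively to forests with a search labeling and a reading order.
Each forest has exactly one reading order with weakly decreasing flags, because
the flag of a parent is at most those of its children and the nodes of a given
flag form a chain of left children. In this order an internal left child comes
just before its parent. Conversely, if \(b_r=b_{r+1}\), then the \(r\)-th node
becomes the left child of the next one. Thus \(\varphi\) is strict exactly when
adjacent letters of \(b\) are distinct. In that case the nodes of flag \(i\)
have distinct labels in \([i,n]\), so the length bound \(|F|\le\binom{n+1}2\)
is automatic. Finally, \(\Dem(b)=\Dem(F,\varphi)\) and
\(c^{\mathrm{end}}(b)=c(F)\).
\end{proof}

\end{document}
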